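\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\cB}{{\mathcal{B}}}

\begin{document}

\title{The quaternary subfield subcodes of a family of MDS codes and their $3$-designs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum distance separable (MDS) codes can have very good subfield subcodes. From a family of cyclic MDS codes, Tang, Wang and Ding obtained quaternary codes of length $4^h+1$ and dimension $2^h$. They bounded the minimum distances of these codes and their duals, and proved that both support $3$-designs. This paper gives a short, self-contained proof of these results. When exponents are written with the base-$4$ digits $\pm1,\pm3$, multiplication by $4$ modulo $4^h+1$ shifts the digits. This exhibits the codewords as sums of products of powers of linear maps, from which the parameters and the designs are read off. The proof also gives the exact minimum distance and a better bound for the dual code.
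\end{abstract}

\section{Introduction}

A linear code with parameters $[n,k,d]$ over $\gf(r)$ is a subspace of $\gf(r)^n$ of dimension $k$ whose lightest nonzero word has Hamming weight $d$. It is \emph{maximum distance separable} (MDS) when $d=n-k+1$. We write $\C^\perp$ for the dual of a code $\C$ under the standard inner product. The words of a code with all entries in a given subfield form a \emph{subfield subcode}.

Tang, Wang and Ding \cite{TWD} studied a quaternary subfield subcode $\D$ of a cyclic MDS code of length $4^h+1$. They proved two main theorems, valid for every $h\ge1$.
\begin{itemize}
\item The code $\D$ has dimension $2^h$ and minimum distance at least $2(4^h+2)/3$, and $\D^\perp$ has minimum distance at least $3$ \cite[Theorem 7]{TWD}.
\item For each weight $k$ with $1\le k<4^h$ that occurs in $\D$ or in $\D^\perp$, the words of weight $k$ in that code support a $3$-design \cite[Theorem 17]{TWD}.
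\end{itemize}
Their proof of the first theorem determines the cyclotomic cosets in five lemmas, the last of which has four cases. Their proof of the second takes generators of a group of linear fractional transformations from \cite{DTT}, and treats the hardest type of generator in four further lemmas.

Closely related codes have been studied from a geometric starting point. Betten \cite{Betten} and Giuzzi and Pepe \cite{GP} built codes with large monomial automorphism groups from twisted tensor products. Couvreur and Duursma \cite{CD}, building on work of Duursma and Pellikaan, found the parameters of codes on twisted Segre varieties and noted their $3$-transitivity. Their family includes a quaternary $[4^h+1,2^h,2(4^h+2)/3]$ code. More recently, Wang, Wu and Hu \cite{WWH} derived $3$-designs from invariant spaces of binary forms. All these codes are defined by forms, whereas $\D$ is defined by parity checks. Applying these theories to $\D$ would still require the analysis of the cosets and a change of coordinates.

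Our aim is to prove both theorems of \cite{TWD} directly. One lemma on signed digits replaces the analysis of the cosets. It delivers the codewords in a form on which the whole group visibly acts, so that no generators, Cayley transform or binomial coefficients are needed. The proofs use only basic facts on finite fields and cyclic codes.

\section{Words of length $q+1$ as functions on the projective line}

We fix an integer $h\ge1$ and put
$$
q=4^h,\qquad n=q+1,\qquad \delta=1+4+\cdots+4^{h-1}=\frac{q-1}{3}.
$$
Let $K=\gf(q^2)$ and $U=\{z\in K: z^n=1\}$. Words of length $n$ will be viewed as functions on $U$. Since $n=1$ in $K$, each function $c:U\to K$ has a unique expansion
$$
c(z)=\sum_{m\in\Z_n}a_mz^m,\qquad\text{where}\quad a_m=\sum_{z\in U}c(z)z^{-m}.
$$
Comparing the expansions of $c^4$ and $c$, we see that $c$ takes its values in $\gf(4)$ if and only if
\begin{equation}\label{eq-conj}
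a_{4m}=a_m^4\quad\text{for all } m\in\Z_n.
\end{equation}

The field $K$ is a plane over $\gf(q)$. As $\gcd(q-1,q+1)=1$, each nonzero element of $K$ is uniquely a product $\mu z$ with $\mu\in\gf(q)^*$ and $z\in U$. Hence $U$ contains exactly one element of each one-dimensional subspace, and we identify $U$ with the projective line $\PG(1,q)$.

By a \emph{linear map} we mean a $\gf(q)$-linear map from $K$ to $K$. There are $q^4$ of them, so they are exactly the maps $z\mapsto az+bz^q$ with $a,b\in K$.

\section{A family of MDS codes and their quaternary subfield subcodes}

Let $\beta$ generate $U$, and let $\C$ be the cyclic code of length $n$ over $\gf(q)$ with generator polynomial
$$
\prod_{i=q/4+1}^{3q/4}(X-\beta^i).
$$
This is the MDS code denoted by $\C_{(q+4)/4}$ in \cite{TWD}. Its check polynomial $\prod_{|i|\le q/4}(X-\beta^i)$ is self-reciprocal and therefore generates $\C^\perp$. The code to be studied is
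$$
\D=\C^\perp\cap\gf(4)^n=\Big\{c\in\gf(4)^n:\ \sum_{j=0}^{q}c_j\beta^{ij}=0\ \text{ for } |i|\le q/4\Big\}.
$$
By Delsarte's theorem \cite{Delsarte}, $\D^\perp$ is the trace code $\tr_{q/4}(\C)$, which is the \emph{subfield code} $\C^{(4)}_{(q+4)/4}$ of \cite{TWD}.

We label position $j$ by the unique $z\in U$ with $z^2=\beta^j$. The parity checks then read $a_{-2i}=0$ for $|i|\le q/4$. The integers $m$ with $|m|\le q/2$ represent $\Z_n$, and the checks remove precisely the even ones. Thus, with
$$
S=\{m \bmod n:\ m \text{ odd},\ |m|<q/2\},
$$
we have
\begin{equation}\label{eq-D}
\D=\{c:U\to\gf(4)\ :\ a_m=0 \text{ for all } m\notin S\}.
\end{equation}

\section{The parameters of the subfield subcode $\D$ and its dual}

By (\ref{eq-conj}) and (\ref{eq-D}), an exponent can occur in a codeword only if its whole $4$-cyclotomic coset lies in $S$. The first lemma finds these exponents. Put
$$
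E=\{\pm1\pm4\pm\cdots\pm4^{h-1}\}\subseteq\Z_n,
$$
where the signs are chosen independently.

\begin{lemma}\label{lem-digits}
The set $E$ has $2^h$ elements, and it consists of those $m\in\Z_n$ for which $4^jm\in S$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Every odd integer $m$ with $|m|<q$ can be written uniquely as
$$
m=\sum_{i=0}^{h-1}m_i4^i,\qquad m_i\in\{\pm1,\pm3\},
$$
the numbers $(m_i+3)/2$ being the ordinary base-$4$ digits of $(m+q-1)/2$. These $q$ integers are distinct modulo $n$, since their differences are even and less than $2n$ in absolute value. In particular $|E|=2^h$.

The terms below the leading one sum to less than $q/4$ in absolute value. So $m\in S$ if and only if $m_{h-1}=\pm1$. As $4^h\equiv-1\pmod n$, multiplication by $4$ acts on the digits by
$$
(m_0,m_1,\ldots,m_{h-1})\longmapsto(-m_{h-1},m_0,\ldots,m_{h-2}).
$$
Up to sign, each digit in turn becomes the leading one. Hence all $4^jm$ lie in $S$ if and only if all digits of $m$ are $\pm1$.
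\end{proof}

Let $P$ be the $K$-linear span of the functions on $K$ of the form
\begin{equation}\label{eq-prod}
L_0(z)\,L_1(z)^4\cdots L_{h-1}(z)^{4^{h-1}},
\end{equation}
where $L_0,\ldots,L_{h-1}$ are linear maps. Let $W$ be the space of restrictions to $U$ of the functions in $P$.

\begin{lemma}\label{lem-code}
The space $W$ has basis $\{z^m:m\in E\}$, and $\D$ is the set of $\gf(4)$-valued functions in $W$. Moreover, $\D$ has dimension $2^h$ and spans $W$ over $K$.
\end{lemma}

\begin{proof}
On $U$ we have $z^q=z^{-1}$, so the factor $L_i(z)^{4^i}$ is an arbitrary $K$-linear combination of $z^{4^i}$ and $z^{-4^i}$. Multiplying out gives the stated basis. The description of $\D$ now follows from (\ref{eq-conj}), (\ref{eq-D}) and Lemma \ref{lem-digits}.

By Lemma \ref{lem-digits}, $E$ is a union of $4$-cyclotomic cosets. The size $\ell$ of a coset divides $2h$, so $\gf(4^\ell)\subseteq K$. On this coset, (\ref{eq-conj}) leaves one coefficient free in $\gf(4^\ell)$ and determines the others. Summing over the cosets gives $\dim\D=|E|=2^h$. A basis of $\D$ remains linearly independent over $K$, and so it spans $W$.
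\end{proof}

The next theorem contains \cite[Theorem 7]{TWD}, because $h+2\ge3$.

\begin{theorem}\label{thm-par}
The code $\D$ has parameters $[q+1,\,2^h,\,2(q+2)/3]$. Its dual has parameters $[q+1,\,q+1-2^h,\,d]$ with $d\ge h+2$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-code} gives both dimensions.

The exponents $\pm1\pm4\pm\cdots\pm4^{h-1}$ are odd integers between $-\delta$ and $\delta$. So for a nonzero $c\in\D$, the function $z^\delta c(z)$ is a nonzero polynomial of degree at most $\delta$ in $z^2$. Squaring is injective, so $c$ has at most $\delta$ zeros, and its weight is at least $n-\delta=2(q+2)/3$.

To see that this weight occurs, let $x,y:K\to\gf(q)$ be the coordinate functions for a basis of $K$. The function $x^\delta+y^\delta$ lies in $P$ and takes its values in $\gf(4)$, since $3\delta=q-1$. On $\PG(1,q)$ it vanishes exactly at the $\delta$ points $(t:1)$ with $t^\delta=1$.

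Finally, suppose that $b\in\D^\perp$ has support $\{w,z_0,\ldots,z_{s-1}\}$ of size $s+1$, where $0\le s\le h$. For $i<s$ let $L_i$ be a linear map with kernel $\gf(q)z_i$, and for $s\le i<h$ let $L_i$ be the identity. The product (\ref{eq-prod}) vanishes at every $z_i$ but not at $w$, so its restriction to $U$ is not orthogonal to $b$. This is impossible, because $\D$ spans $W$.
\end{proof}

The argument in the last paragraph is that of Giuzzi and Pepe \cite[Section 2]{GP}, who adapted it from Kantor.

\begin{example}
For $h=2$ we have $n=17$ and $S=\{\pm1,\pm3,\pm5,\pm7\}$. The exponents $\pm1=\pm(4-3)$ and $\pm7=\pm(4+3)$ contain a digit $\pm3$ and drop out, leaving $E=\{\pm3,\pm5\}$. The code $\D$ has parameters $[17,4,12]$.
\end{example}

\section{The $3$-designs supported by $\D$ and its dual}

\subsection{The support designs of the two codes}

A nonempty set $\cB$ of $k$-subsets of $U$, with $k\ge3$, is a \emph{$3$-$(q+1,k,\lambda)$ design} if each $3$-subset of $U$ lies in exactly $\lambda$ members of $\cB$. This holds for some $\lambda\ge1$ whenever $\cB$ is invariant under a $3$-transitive group of permutations of $U$. Indeed, a permutation in the group taking one triple to another matches the members of $\cB$ through the two triples.

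The following theorem contains \cite[Theorem 17]{TWD}.

\begin{theorem}\label{thm-des}
In each of the codes $\D$ and $\D^\perp$, and for each nonzero weight $k$ occurring in that code, the set of supports of the words of weight $k$ is a $3$-$(q+1,k,\lambda)$ design for some positive integer $\lambda$.
\end{theorem}

\subsection{The proof of Theorem \ref{thm-des}}

Let $g$ be an invertible linear map, and for $z\in U$ write
$$
g(z)=\mu(z)\,\pi(z),\qquad \mu(z)\in\gf(q)^*,\quad \pi(z)\in U.
$$
Then $\pi$ is the permutation of $\PG(1,q)$ induced by $g$. These permutations form a $3$-transitive group, since any three distinct points are spanned by $v$, $w$ and $v+w$ for a suitable basis $v,w$ of $K$.

Let $c\in\D$ be the restriction of $F\in P$. Each $L_i\circ g$ is again a linear map, so $F\circ g\in P$. By (\ref{eq-prod}), $F$ is homogeneous of degree $\delta$ with respect to scalars in $\gf(q)$. Hence
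$$
F(g(z))=\mu(z)^\delta\,c(\pi(z))\qquad\text{for } z\in U.
$$
Here $\mu(z)^\delta\in\gf(4)^*$, because $3\delta=q-1$. By Lemma \ref{lem-code}, the word on the right belongs to $\D$. So the monomial transformation
$$
M:c\longmapsto\mu^\delta\cdot(c\circ\pi)
$$
maps $\D$ onto itself. The transformation $M':b\mapsto\mu^{-\delta}\cdot(b\circ\pi)$ satisfies $\langle Mc,M'b\rangle=\langle c,b\rangle$, and therefore maps $\D^\perp$ onto itself.

Both transformations replace a support $B$ by $\pi^{-1}(B)$. In either code, the set of supports of size $k$ is thus invariant under a $3$-transitive group. Since $k\ge3$ by Theorem \ref{thm-par}, it is a $3$-design. \hfill$\Box$

\section{Concluding remarks}

The contribution of this paper is the direct passage from the parity checks of $\D$ to the products (\ref{eq-prod}), by means of Lemma \ref{lem-digits}. The ingredients are related to earlier work as follows.
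\begin{itemize}
\item Under the substitution $m=2e-n$, the set $E$ is the set of exponents $e$ found in \cite{TWD}. Shifting digits is the classical way to handle cyclotomic cosets modulo $r^h-1$ \cite{MS}, and Lemma \ref{lem-digits} uses its negacyclic analogue. Odd digits are chosen because $S$ is then described by the leading digit alone.
\item The space $P$ is the twisted tensor product of \cite{Betten,GP}. After extension of scalars, it is also the Lucas subspace of degree $\delta$ in \cite{WWH}. Lemma \ref{lem-code} shows that $\D$ is monomially equivalent to the code of Couvreur and Duursma \cite{CD} mentioned in the introduction, whose exact minimum distance they had already determined.
\item Substitutions with a multiplier appear, in other coordinates, in \cite[Lemma 26]{TWD} and in \cite{LDMTT}. The passage to the dual code by $M'$ is standard; see, for example, \cite{WWH}. The proof of Theorem \ref{thm-des} shows that the monomial automorphism groups of $\D$ and $\D^\perp$ are $3$-transitive. This is consistent with the negative result of \cite{DTT}, which concerns permutation automorphisms only.
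\end{itemize}

According to the examples in \cite{TWD}, the minimum distance of $\D^\perp$ is $3,4,5,8$ for $h=1,2,3,4$. The bound $h+2$ is therefore sharp for $h\le3$ but not for $h=4$. We have not determined this distance in general.

\begin{thebibliography}{99}

\bibitem{Betten}
A. Betten, ``Twisted tensor product codes,'' \emph{Des. Codes Cryptogr.}, vol. 47, pp. 191--219, 2008.

\bibitem{CD}
A. Couvreur, I. Duursma, ``Evaluation codes from smooth quadric surfaces and twisted Segre varieties,'' \emph{Des. Codes Cryptogr.}, vol. 66, pp. 291--303, 2013.

\bibitem{Delsarte}
P. Delsarte, ``On subfield subcodes of modified Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 5, pp. 575--576, 1975.

\bibitem{DTT}
C. Ding, C. Tang, V. D. Tonchev, ``The projective general linear group $\mathrm{PGL}_2(\gf(2^m))$ and linear codes of length $2^m+1$,'' \emph{Des. Codes Cryptogr.}, 2021, arXiv:2010.09448.

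\bibitem{GP}
L. Giuzzi, V. Pepe, ``Families of twisted tensor product codes,'' arXiv:1107.1066, 2011.

\bibitem{LDMTT}
Q. Liu, C. Ding, S. Mesnager, C. Tang, V. D. Tonchev, ``On infinite families of narrow-sense antiprimitive BCH codes admitting $3$-transitive automorphism groups and their consequences,'' arXiv:2109.09051, 2021.

\bibitem{MS}
F. J. MacWilliams, N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, Amsterdam, 1977.

\bibitem{TWD}
C. Tang, Q. Wang, C. Ding, ``The subfield codes and subfield subcodes of a family of MDS codes,'' arXiv:2106.07840, 2021.

\bibitem{WWH}
L. Wang, H. Wu, S. Hu, ``$3$-designs from $\mathrm{GL}_2(\mathbb{F}_q)$-invariant subspaces of $\mathbb{F}_q[X,Y]_k$,'' arXiv:2604.21183, 2026.

\end{thebibliography}

\end{document}
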